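\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\var}{{\rm var}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}
\newcommand{\convD}{\stackrel{D}{\longrightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Lindeberg theorem for SIR epidemics on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the final size $T$ of a stochastic SIR epidemic in an arbitrary finite population, where each individual has its own infectious period distribution and each ordered pair has its own law of contact. To every individual $j$ who escapes infection we attach a second wave, of size $L_j$, obtained by resampling the variables that protected $j$. We show that the variance of $T$ is $\sigma^2=\sum_j\E[L_j]$, that the standardised final size is within Wasserstein distance $18\sigma^{-3}\sum_j\E[L_j^2]$ of the standard normal distribution, and that Lindeberg's condition on the $L_j$ implies asymptotic normality. Nothing is assumed about the network. Two applications are given. For vertex-transitive graphs with infection from outside, we obtain a rate of normal approximation that holds below, at and above the epidemic threshold. For the configuration model, under only a first moment condition on the degrees, we find a necessary and sufficient condition for the size of a major outbreak to be asymptotically normal given the graph. The limiting variance is found explicitly when the infectious period is constant or the second moment of the degrees converges.
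\end{abstract}

\section{Introduction}

The final size of a large SIR (susceptible $\to$ infective $\to$ recovered) epidemic is often approximately normal, and this underlies much of the statistical analysis of outbreak data. Proofs have been found for one population structure after another: homogeneous mixing \cite{vBML,ST}, several types of individual \cite{BC}, households \cite{BMS} and Euclidean space \cite{Pen}. Ball \cite{Ball} treats configuration model networks with bounded degrees and a general infectious period, and discusses unbounded degrees, degree-dependent infection rates and clustering as directions for extension. Each of these proofs exploits the structure at hand, through a finite-dimensional Markov description, an embedding in a sum of independent processes, or translation invariance. A given contact network offers none of these. The aim of this paper is to prove a central limit theorem that applies to every network, as the theorems of Lyapunov and Lindeberg apply to every sum of independent random variables.

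For the giant component of the configuration model, unbounded degrees are allowed by Barbour and R\"ollin \cite{BR} and Janson \cite{Jan20}. These results, like those of \cite{Ball}, average over the graph, so they do not describe the variation between outbreaks on one and the same network. Central limit theorems for percolation cluster counts on certain quasi-transitive graphs are given in \cite{AMC}. The recent simulations of Nogawa and Hasegawa \cite{NH} exhibit non-normal outbreak and cluster sizes on several heterogeneous networks, well away from criticality, so some condition is needed.

There are general bounds for the normal approximation of functions of independent random variables, notably \cite{Cha,LPS}, and for random variables having a size-bias coupling \cite{GR}. Besides a term of Lyapunov type, they contain a term measuring the interaction between two perturbations, such as the variance of a conditional expectation. Estimating that term is usually the hard step, and it is where the geometry of a model enters. Our main result is that for SIR epidemics no such term is needed.

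To be more precise, suppose that individual $j$ escapes infection. Then so does its susceptibility set \cite{BN}, which consists of all those who would have passed the infection to $j$. Resample the variables that kept the infection out of that set, and let $L_j$ be the number of extra cases. The first moments of the $L_j$ add up to the variance of the final size. We prove that their second moments bound its distance from normality, with an absolute constant (Theorem~\ref{t:BE}), and that Lindeberg's condition on the $L_j$ gives a central limit theorem (Theorem~\ref{t:Lind}). Roughly, the final size is normal whenever the epidemic leaves enough herd immunity for a local reintroduction to stay small. The hypothesis concerns a single expectation, so a bound on its average over a random graph yields a central limit theorem for most realisations of that graph. We verify it for all vertex-transitive graphs with infection from outside (Theorem~\ref{t:trans}) and for the configuration model, where it leads to the exact condition for normality (Theorem~\ref{t:CM}).

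The proofs represent the epidemic as independent directed percolation on a larger graph and follow the conditional expectation of the final size as the infection spreads. The error in replacing this martingale by a Gaussian one is a sum over steps and over susceptibility sets. For a fixed set, the sum over steps telescopes and is controlled by one second wave. The resampling itself is a monotone size-bias coupling, of the kind familiar in Poisson approximation \cite{BHJ}. To the best of our knowledge, the telescoping argument and its consequences are new.

Section~\ref{s:model} contains the model and the results, and Section~\ref{s:ill} some examples. The theorem for directed percolation is proved in Section~\ref{s:perc}, and the main results are derived from it in Section~\ref{s:proofs}. Section~\ref{s:conc} has some concluding comments. One variance calculation is placed in an appendix.

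\subsection{Notation}
We write $x\wedge y=\min(x,y)$, $x_+=\max(x,0)$ and $\E[X;B]=\E[X1_B]$. If $X$ has finite positive variance, then
\[
d_W(X)=\sup_g\left|\E\, g\!\left(\frac{X-\E X}{\sqrt{\var X}}\right)-\E\, g(Z)\right|,
\]
where $Z\sim{\rm N}(0,1)$ and the supremum is over $1$-Lipschitz functions. The distribution function of $Z$ is $\Phi$. In a graph, $B_r(A)$ is the set of vertices within distance $r$ of $A$. The symbols $O_p$, $o_p$, $\convp$ and $\convD$ have their usual meanings. Positive constants $c$ and $C$ do not depend on $n$ and may change from line to line.

\section{Model and main results}\label{s:model}

\subsection{SIR epidemic}\label{s:SIR}
Consider a finite population containing a fixed set $\mathcal I$ of initial infectives. Let $I_i$ and $\tau_{ik}$ $(i\ne k)$ be independent random variables with arbitrary, possibly different, distributions on $[0,\infty]$. Here $I_i$ is the infectious period of $i$, and $\tau_{ik}$ is the time from the infection of $i$ to its first encounter with $k$. We say that $i$ \emph{contacts} $k$ if $\tau_{ik}<I_i$. An individual is infected if it belongs to $\mathcal I$ or is reached from $\mathcal I$ by a chain of contacts; otherwise it \emph{escapes}. Let $\chi_j$ be the indicator that $j$ escapes. The final size $T$ is the number infected, including the initial infectives, and $\sigma^2=\var(T)$.

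In the \emph{standard epidemic} on a graph, the $I_i$ are copies of a random variable $I$, and $\tau_{ik}$ is exponential with rate $\lambda\in(0,\infty)$ times the number of edges joining $i$ and $k$. Thus $\tau_{ik}=\infty$ for non-neighbours. Put $q_I=\E[\re^{-\lambda I}]$ and $p_I=1-q_I$.

By \emph{outside infection with probability $h$} we mean that each individual is initially infective with probability $h$, independently. This fits the model on adding an individual $0$, not counted in $T$, with $\mathcal I=\{0\}$, $I_0=1$, and $\tau_{0k}$ equal to $0$ with probability $h$ and to $\infty$ otherwise.

\subsection{Second waves}
The \emph{susceptibility set} $A_j$ consists of $j$ and all individuals from whom a chain of contacts leads to $j$. Thus $j$ escapes if and only if $A_j\cap\mathcal I=\emptyset$. Let $(\hat I_i,\hat\tau_{ik})$ be an independent copy of all the variables. If $j$ escapes, put $b_i=\min_{k\in A_j}\tau_{ik}$ for $i\notin A_j$, so that $I_i\le b_i$, and modify the epidemic as follows.
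\begin{enumerate}
\item[(i)] Replace $\tau_{ik}$ by $\hat\tau_{ik}$ for all $i$ and all $k\in A_j$.
\item[(ii)] Replace $I_i$ by $\hat I_i$ if $i\in A_j$, or if $i\notin A_j$ and $\hat I_i>b_i$.
\end{enumerate}
No contact between individuals outside $A_j$ is lost, so everyone who was infected is still infected. The \emph{second wave} of $j$ is the set of additional cases, and $L_j$ is its size. If $j$ is infected, its second wave is empty and $L_j=0$.

\subsection{Random graph}\label{s:CM}
For each $n$, let $d_1,\dots,d_n$ be given degrees with even sum. The configuration model $G$ is obtained by giving $d_i$ half-edges to individual $i$ and matching all half-edges uniformly at random. Let $D_n$ be the degree of a uniformly chosen individual. We assume that
\begin{equation}\label{e:deg}
D_n\convD D,\qquad \E D_n\to\mu=\E D\in(0,\infty).
\end{equation}
Thus $(D_n)$ is uniformly integrable and $d_{\max}=\max_i d_i=o(n)$. Let $p_k=\P(D=k)$ and $f(s)=\E[s^D]$. We consider the standard epidemic on $G$ with
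\begin{equation}\label{e:super}
0<p_I<1,\qquad R_0=p_If''(1)/\mu\in(1,\infty].
\end{equation}
By strict convexity of $f'$, there is a unique $z\in(0,1)$ with $z=q_I+p_If'(z)/\mu$, and
\[
\theta=p_If''(z)/\mu<1.
\]
A subscript $G$ denotes conditioning on the graph.

\subsection{Main results}
The first two theorems hold for the general model of Section~\ref{s:SIR}.

\begin{theorem}\label{t:BE}
For every epidemic, $\sigma^2=\sum_j\E[L_j]$. If $\sigma>0$, then
\[
d_W(T)\le\frac{18}{\sigma^3}\sum_j\E[L_j^2].
\]
\end{theorem}

\begin{theorem}\label{t:Lind}
Consider any sequence of epidemics with $\sigma>0$. If
\begin{equation}\label{e:Lind}
\frac1{\sigma^2}\sum_j\E[L_j;L_j>\epsilon\sigma]\to0\qquad\mbox{for every }\epsilon>0,
\end{equation}
then $(T-\E T)/\sigma\convD{\rm N}(0,1)$.
\end{theorem}

The next theorem covers tori, hypercubes, Cayley graphs of any rate of growth and symmetric networks of overlapping cliques. It places no condition on $\lambda$ or $I$.

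\begin{theorem}\label{t:trans}
Consider the standard epidemic on a vertex-transitive graph with $n$ vertices and degree $d$, with outside infection with probability $h\in(0,1)$. Let $\rho=\E T/n$. Then
\[
d_W(T)\le\frac{54(1+d^2)^2}{h^4[\rho(1-\rho)]^{3/2}}\,\frac1{\sqrt n}.
\]
\end{theorem}

Since $h\le\rho\le1-(1-h)q_I^d$, the bound is $O(n^{-1/2})$ when $d$ and $h$ are fixed and $q_I$ is bounded away from $0$.

The last theorem concerns the epidemic on $G$ started by one uniformly chosen individual. Say that the major outbreak is \emph{conditionally normal} if there are $a_n$ and $b_n>0$, which may depend on $G$, such that
\begin{equation}\label{e:condnorm}
\sup_x\left|\P_G\left(\frac{T-a_n}{b_n}\le x\ \Big|\ T\ge\log n\right)-\Phi(x)\right|\convp0.
\end{equation}
Let $T^*$ be the final size when there is instead outside infection with probability $n^{-3/4}$, and put $\nu_n=\E_G[T^*]$ and $\sigma_n^2=\var_G(T^*)$. Let $y$ be the unique solution in $[0,z]$ of
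\begin{equation}\label{e:y}
y=2q_Iz-q_I^2+p_I^2f'(y)/\mu,
\end{equation}
and put
\[
\Delta_r=f^{(r)}(z)-f^{(r)}(y),\qquad H=\frac{z-q_I}{1-\theta},\qquad \kappa=p_I^{-2}\,\var(\re^{-\lambda I}).
\]

\begin{theorem}\label{t:CM}
Assume \eqref{e:deg} and \eqref{e:super}. Then $\nu_n/n\convp1-f(z)$, and the following hold.
\begin{enumerate}
\item[(a)] If $I$ is constant, then \eqref{e:condnorm} holds with $(a_n,b_n)=(\nu_n,\sigma_n)$.
\item[(b)] If $I$ is not constant, then $\sigma_n^2/\sum_id_i^2$ and its reciprocal are $O_p(1)$. The major outbreak is conditionally normal if and only if
\begin{equation}\label{e:hub}
d_{\max}^2\Big/\sum_id_i^2\to0,
\end{equation}
and in that case one may take $(a_n,b_n)=(\nu_n,\sigma_n)$.
\item[(c)] If $I$ is constant, or if $\E D_n^2\to\E D^2<\infty$, then $\sigma_n^2/n\convp\sigma_Q^2\in(0,\infty)$, where
\begin{equation}\label{e:sigmaQ}
\sigma_Q^2=\Delta_0+2H\Delta_1+H^2\Delta_2-\frac{p_I^2(\Delta_1+H\Delta_2)^2}{\mu-p_I^2f''(y)}+\kappa H^2[f''(1)-f''(z)].
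\end{equation}
The last term is read as $0$ when $I$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\sum_id_i^2=O(n)$, then $\liminf\P(G\mbox{ is simple})>0$ by \cite{Jan09}. Convergence in probability survives this conditioning, so the central limit theorems and part (c) hold also for the uniform simple graph with the given degrees.
\end{remark}

\section{Illustrations}\label{s:ill}
Suppose first that the population is split into isolated blocks of sizes $n_1,n_2,\dots$, and that block $r$ is infected in its entirety with probability $\pi_r$ and escapes otherwise. Then $T$ is a sum of independent variables. If $j$ is in block $r$ and escapes, then $L_j$ is $n_r$ with probability $\pi_r$ and $0$ otherwise. Condition \eqref{e:Lind} becomes
\[
\sum_{r:\,n_r>\epsilon\sigma}n_r^2\pi_r(1-\pi_r)=o(\sigma^2),
\]
which is equivalent to the classical Lindeberg condition. If all blocks have size $a\le\sigma$, then Theorem~\ref{t:BE} gives $d_W(T)\le18a/\sigma$. On the other hand $d_W(T)\ge ca/\sigma$, because $T$ is a multiple of $a$. So the bound is sharp apart from the constant.

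Next take $d_i=\lceil(n/i)^{1/\gamma}\rceil$ with $1<\gamma<2$, changing one degree for parity. If $I$ is constant, the major outbreak is conditionally normal on the scale $\sqrt n$. For every other $I$, however small its spread, \eqref{e:hub} fails and $\sigma_n$ has order $n^{1/\gamma}$. This accords with the exponents found by simulation in \cite{NH}. Capping the degrees at a level $K_n\to\infty$ with $K_n=o(n^{1/\gamma})$ restores normality, now on the scale $(nK_n^{2-\gamma})^{1/2}$.

Finally, when $D\equiv3$, $p_I=3/4$ and $I$ is constant, we have $z=1/3$, $y=1/9$ and $H=1/6$, and \eqref{e:sigmaQ} gives $\sigma_Q^2=83/729$. The formula of \cite{Ball} for prescribed degrees, which averages over the graph, has the same value. This is to be expected, as nearly all neighbourhoods in a random regular graph look alike.

\section{Directed percolation}\label{s:perc}
The symbols introduced here are used only in this section and Section~\ref{s:reduce}. Take a finite directed graph with weights $w_j\ge0$ on its vertices and a set $O$ of roots. Let $\omega=(\omega_e)$ be independent Bernoulli variables, edge $e$ being open if $\omega_e=1$. Let $S=S(\omega)$ be the total weight of the vertices that are not reached from $O$ by open paths, and let $\sigma^2=\var(S)$. Let $A_j$ consist of $j$ and the vertices having an open path to $j$.

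Throughout, $A$ ranges over the vertex sets disjoint from $O$. Let $E_A$ be the set of edges with head in $A$, and let $\omega^A$ be $\omega$ with these edges closed. Put
\[
m(A)=\sum_jw_j\P(A_j=A),\qquad L_A=S(\omega^A)-S(\omega)\ge0.
\]
In epidemic terms, $L_A$ counts the cases prevented by vaccinating $A$.

\begin{prop}\label{p:perc}
\begin{enumerate}
\item[(a)] $\sigma^2=\sum_Am(A)\E[L_A]$.
\item[(b)] If $\sigma>0$, then $d_W(S)\le18\sigma^{-3}\sum_Am(A)\E[L_A^2]$.
\item[(c)] If $\sigma^{-2}\sum_Am(A)\E[L_A(1\wedge (L_A/\sigma))]\to0$ along a sequence of such models, then $(S-\E S)/\sigma\convD{\rm N}(0,1)$.
\end{enumerate}
\end{prop}

We use the following fact repeatedly.
\begin{enumerate}
\item[(F)] The event $\{A_j=A\}$ depends only on the edges in $E_A$, so it is independent of $\omega^A$. On this event, every edge of $E_A$ whose tail is reached is closed, so $S(\omega)=S(\omega^A)$.
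\end{enumerate}
As $S=\sum_A\sum_jw_j1_{\{A_j=A\}}$, we have $\E S=\sum_Am(A)$, and (F) gives $\E[S^2]=\sum_Am(A)\E[S(\omega^A)]$. This proves (a).

For the rest of the section, scale the weights so that $\sigma=1$, and put $W=S-\E S$. Let $\psi(x)$ be either $x$ or $x\wedge1$, and let
\[
\Gamma=\sum_Am(A)\E[L_A\psi(L_A)].
\]

\subsection{Exploration martingale}
Order the $N$ edges. At step $t=1,\dots,N$, examine the first unexamined edge $e_t$ whose tail is reached from $O$ through examined open edges. If there is none, let $e_t$ be a fictitious closed edge that has no effect and lies in no $E_A$. Let $\F_t$ be generated by the first $t$ steps, so that $S$ is $\F_N$-measurable. Given $\F_{t-1}$, the unexamined edges have their original product law. We write $\E_t$, $\P_t$, $\var_t$ and $\cov_t$ for integration over these edges; the results are functions of the first $t-1$ steps.

Let $p_t=1-q_t$ be the probability that $e_t$ is open, and put $v_t=p_tq_t$ and $\xi_t=p_t-\omega_{e_t}$. Let $S_t^0$ and $S_t^1$ be the values of $S$ with $e_t$ made closed and open, respectively, and put
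\[
D_t=S_t^0-S_t^1\ge0,\qquad d_t=\E_t[D_t],\qquad \nabla_tg=\E_t[g(S_t^0)-g(S_t^1)].
\]
Then $\E_t[\xi_t]=0$, $\E_t[\xi_t^2]=v_t$ and
\begin{equation}\label{e:incr}
\E[g(S)\mid\F_t]-\E[g(S)\mid\F_{t-1}]=\xi_t\nabla_tg.
\end{equation}
In particular $W=\sum_t\xi_td_t$. Steps with $v_t=0$ have $\xi_t=0$ and contribute nothing below.

Suppose that $e_t$ is closed. Opening it causes an unreached vertex $j$ to be reached exactly when the head of $e_t$ lies in $A_j$. Together with (F), this gives
\begin{equation}\label{e:piv}
(1-\omega_{e_t})D_t=\sum_{A:\,e_t\in E_A}\sum_jw_j1_{\{A_j=A\}}.
\end{equation}
Put $m_t(A)=\sum_jw_j\P_t(A_j=A)$. Multiply \eqref{e:piv} by $\gamma(S_t^0)$, for any function $\gamma$, and apply $\E_t$. The pair $(D_t,S_t^0)$ does not depend on $\omega_{e_t}$, and (F) holds under the product law $\P_t$. Hence
\begin{equation}\label{e:bias}
q_t\E_t[D_t\gamma(S_t^0)]=\sum_{A:\,e_t\in E_A}m_t(A)\,\E_t[\gamma(S(\omega^A))],\qquad q_td_t=\sum_{A:\,e_t\in E_A}m_t(A).
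\end{equation}
If $e_t\in E_A$ then $S(\omega^A)\ge S_t^0$, and we put $\ell_t(A)=\E_t[S(\omega^A)-S_t^0]$. Define
\[
a_t=\E_t[D_t\psi(D_t)],\qquad c_t=\frac1{q_t}\sum_{A:\,e_t\in E_A}m_t(A)\psi(\ell_t(A)),\qquad \epsilon_t=2a_t+c_t,
\]
with $c_t=0$ if $q_t=0$.

The first lemma says that, up to an error $\epsilon_t$, examining an edge merely translates the conditional law of $S$.

\begin{lemma}\label{l:shift}
Suppose that $v_t>0$ and that $|g'(x)-g'(x')|\le\psi(|x-x'|)$ for all $x,x'$. Then
\[
\bigl|\nabla_tg-d_t\E_t[g'(S)]\bigr|\le\epsilon_t.
\]
Also, $\cov_t(D_t,S_t^0)=c_t$ when $\psi(x)=x$.
\end{lemma}

\begin{proof}
By the mean value theorem, $|\nabla_tg-\E_t[D_tg'(S_t^0)]|\le a_t$. By \eqref{e:bias},
\[
q_t\cov_t(D_t,g'(S_t^0))=\sum_{A:\,e_t\in E_A}m_t(A)\,\E_t[g'(S(\omega^A))-g'(S_t^0)].
\]
As $\psi$ is concave, the right-hand side is at most $q_tc_t$ in absolute value. It equals $q_tc_t$ when $g'(x)=\psi(x)=x$. Lastly,
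\[
d_t\bigl|\E_t[g'(S_t^0)-g'(S)]\bigr|\le\E_t[D_t]\,\E_t[\psi(D_t)]\le a_t,
\]
since $\psi$ is nondecreasing.
\end{proof}

The second lemma sums the errors. It is the central step.

\begin{lemma}\label{l:sum}
We have $\E\sum_tv_td_ta_t\le\Gamma$. Further, $\E\sum_tv_td_tc_t$ is at most $2\Gamma$ if $\psi(x)=x$, and at most $3\Gamma$ if $\psi(x)=x\wedge1$.
\end{lemma}

\begin{proof}
On $\{A_j=A\}$, the explorations of $\omega$ and $\omega^A$ coincide. So, by (F), every function $Y$ of the first $t-1$ steps satisfies $\E[m_t(A)Y]=m(A)\E^A[Y]$, where $\E^A$ indicates that the exploration is run on $\omega^A$. Using \eqref{e:bias} in the first line and the definition of $c_t$ in the second,
\begin{align}
\E\sum_tv_td_ta_t&=\sum_Am(A)\,\E^A\sum_t1_{\{e_t\in E_A\}}\,p_ta_t,\label{e:s1}\\
\E\sum_tv_td_tc_t&=\sum_Am(A)\,\E^A\sum_t1_{\{e_t\in E_A\}}\,p_td_t\,\psi(\ell_t(A)).\label{e:s2}
\end{align}

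Fix $A$, run the exploration on $\omega^A$, and let $(\F_t^A)$ be its filtration. Let $\omega^{(t)}$ be $\omega$ with those of $e_1,\dots,e_t$ that lie in $E_A$ closed, and put
\[
X_t=S(\omega^{(t)})-S(\omega^{(t-1)})\ge0.
\]
Now $\omega^{(0)}=\omega$, while $\omega^{(N)}$ agrees with $\omega^A$ on all examined edges, so $S(\omega^{(N)})=S(\omega^A)$. Thus
\[
\sum_tX_t=L_A.
\]
Given $\F_{t-1}^A$, the configuration $\omega^{(t-1)}$ agrees with the history on the examined edges and has the original product law on the others. That is, its law is $\P_t$. It follows that
\[
\E[X_t\mid\F_{t-1}^A]=1_{\{e_t\in E_A\}}p_td_t,\qquad
\E[X_t\psi(X_t)\mid\F_{t-1}^A]=1_{\{e_t\in E_A\}}p_ta_t.
\]
For $Y\ge0$ write $Y^*=\max_t\E[Y\mid\F_t^A]$. If $e_t\in E_A$, then
\[
\ell_t(A)=\E[S(\omega^A)-S(\omega^{(t)})\mid\F_{t-1}^A]\le L_A^*.
\]
So the inner expectation in \eqref{e:s1} is $\E\sum_tX_t\psi(X_t)\le\E[L_A\psi(L_A)]$, and that in \eqref{e:s2} is at most $\E[L_A\psi(L_A^*)]$.

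If $\psi(x)=x$, the inequalities of Cauchy--Schwarz and Doob give $\E[L_AL_A^*]\le2\E[L_A^2]$. If $\psi(x)=x\wedge1$, put $Y_1=L_A1_{\{L_A\le1\}}$ and $Y_2=L_A-Y_1$. Then
\[
L_A\psi(L_A^*)\le Y_2+Y_1Y_1^*+\tfrac12Y_1^2+\tfrac12(Y_2^*\wedge1)^2.
\]
The maximal inequality gives $\E[(Y_2^*\wedge1)^2]=\int_0^12x\P(Y_2^*>x)\,{\rm d}x\le2\E[Y_2]$. Hence $\E[L_A\psi(L_A^*)]\le3\E[Y_1^2+Y_2]=3\E[L_A\psi(L_A)]$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:perc}(b)}
Take $\psi(x)=x$. By Stein's method (\cite{Ross}, Theorem 3.1), $d_W(S)$ is at most the supremum of $|\E[Wg(S)-g'(S)]|$ over functions $g$ whose derivative is $2$-Lipschitz. Fix such a $g$ and let $Q=\sum_tv_td_t^2$, so that $\E Q=1$. By \eqref{e:incr} and the two lemmas,
\[
\bigl|\E[Wg(S)]-\E[Qg'(S)]\bigr|=\Bigl|\E\sum_tv_td_t\bigl(\nabla_tg-d_t\E_t[g'(S)]\bigr)\Bigr|\le2\E\sum_tv_td_t\epsilon_t\le8\Gamma.
\]
It remains to bound $\cov(Q,g'(S))$. We have $\E[Q\mid\F_t]=\sum_{s\le t}v_sd_s^2+\var(S\mid\F_t)$, and the sum is $\F_{t-1}$-measurable. The $t$th increment of this martingale is therefore $\xi_t$ times
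\[
\var_t(S_t^0)-\var_t(S_t^0-D_t)=2c_t-\var_t(D_t),
\]
which is at most $2c_t+a_t$ in absolute value. Also $|\nabla_tg'|\le2d_t$, because $D_t\ge0$. Hence
\[
|\cov(Q,g'(S))|\le2\E\sum_tv_td_t(2c_t+a_t)\le10\Gamma.
\]
Adding the two bounds gives $d_W(S)\le18\Gamma$.\qed

\subsection{Proof of Proposition~\ref{p:perc}(c)}
Take $\psi(x)=x\wedge1$, so that $\Gamma\to0$. Now $a_t\le d_t$ and $c_t\le d_t$, so Lemma~\ref{l:sum} gives
\begin{equation}\label{e:eta}
\eta:=\E\sum_tv_td_t\epsilon_t\le5\Gamma\to0,\qquad \E\sum_tv_t\epsilon_t^2\le3\eta.
\end{equation}
Let $M_t=\xi_td_t$ and $R=\sum_tM_t^2$, so that $\E R=1$. By the martingale central limit theorem (\cite{HH}, Theorem 3.2), it suffices to show that $\max_t|M_t|\convp0$ and $R\convp1$.

The function $x\psi(x)$ lies between the convex function $x^2/(1+x)$ and twice that function. Jensen's inequality thus gives $d_t\psi(d_t)\le2a_t\le\epsilon_t$. As $|M_t|\le d_t$, we obtain $\E\sum_tM_t^2\psi(|M_t|)\le\eta$, and so $\max_t|M_t|\convp0$.

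\emph{Concentration of $R$.} We use the product $\Pi_t=\prod_{s\le t}(1+\ri M_s)$ of McLeish \cite{McL}, noting that $|\Pi_t|\ge1$. Let $\phi_t=\E[\re^{\ri W}\mid\F_t]$. Lemma~\ref{l:shift}, applied to the real and imaginary parts, gives
\[
\phi_t=(1+\ri M_t)\phi_{t-1}+\xi_tr_t,
\]
where $r_t$ is $\F_{t-1}$-measurable and $|r_t|\le4\epsilon_t$. Therefore
\[
\frac{\re^{\ri W}}{\Pi_N}-\phi_0=\sum_t\frac{\xi_tr_t}{\Pi_t}=\sum_t\frac{\xi_tr_t}{\Pi_{t-1}}-\ri\sum_t\frac{\xi_t^2d_tr_t}{\Pi_t}.
\]
The first sum on the right is a martingale. By \eqref{e:eta}, it tends to $0$ in $L^2$ and the second sum tends to $0$ in $L^1$. Since $|\phi_0|\ge\E[\cos W]\ge1/2$, taking moduli and logarithms yields
\[
\sum_t\log(1+M_t^2)+2\log|\phi_0|\convp0.
\]
The sum differs from $R$ by at most $R\max_tM_t^2=o_p(1)$. Thus $R$ is within $o_p(1)$ of the constant $-2\log|\phi_0|\in[0,2\log2]$. If $R$ is uniformly integrable, then $\E R=1$ forces this constant to tend to $1$, and the proof is complete.

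\emph{Uniform integrability of $R$.} Let $U$ be an independent uniform variable on $(0,1)$. Put
\[
F_t(x)=\P(S+U\le x\mid\F_t),\qquad \delta_t(x)=\P_t(S_t^1+U\le x<S_t^0+U).
\]
Then $F_t$ is a $1$-Lipschitz distribution function, $F_t=F_{t-1}-\xi_t\delta_t$ and $\int\delta_t=d_t$. We follow the spread $s_t=\int F_t(1-F_t)\ge0$, which satisfies
\begin{equation}\label{e:gini}
s_t=s_{t-1}+\xi_t\beta_t-\xi_t^2\int\delta_t^2,\qquad\mbox{where }\beta_t=\int(2F_{t-1}-1)\delta_t.
\end{equation}
Here $s_0$ is half the mean distance between two independent copies of $S+U$, so $s_0\le1$.

If $\gamma:\mathbb R\to[0,1]$ is $1$-Lipschitz, then Lemma~\ref{l:shift} with $g'(x)=\E[\gamma(x+U)]$ gives
\[
\Bigl|\int\gamma\delta_t-d_t\int\gamma\,{\rm d}F_{t-1}\Bigr|\le\epsilon_t.
\]
The choice $\gamma=F_{t-1}$ shows that $|\beta_t|\le2\epsilon_t$. The choice $\gamma=F_{t-1}(1-F_{t-1})$ has $\int\gamma\,{\rm d}F_{t-1}=1/6$ and $\int\gamma^2\le s_{t-1}/4$. By Cauchy--Schwarz, $(d_t-6\epsilon_t)_+^2\le9s_{t-1}\int\delta_t^2$, and hence
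\begin{equation}\label{e:dt}
d_t^2\le9s_{t-1}\int\delta_t^2+12d_t\epsilon_t.
\end{equation}
Let $B=\max_t|\sum_{s\le t}\xi_s\beta_s|$. By \eqref{e:gini}, both $\max_ts_t$ and $\sum_t\xi_t^2\int\delta_t^2$ are at most $1+B$. Multiplying \eqref{e:dt} by $\xi_t^2$ and summing,
\[
R\le9(1+B)^2+12\sum_t\xi_t^2d_t\epsilon_t.
\]
Doob's inequality and \eqref{e:eta} give $\E[B^2]\le48\eta$. Hence $\E[(R-18)_+]\to0$, as required.\qed

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorems~\ref{t:BE} and~\ref{t:Lind}}\label{s:reduce}
We may assume that all the variables take values in a finite set $0=t_0<t_1<\dots<t_u=\infty$. Indeed, replace every finite value $x$ of a variable or its copy by $K\wedge(\lfloor Kx\rfloor/K)$. Almost surely, for all large $K$, this preserves all order relations among the variables, and hence the infected set and all the second waves. The quantities in the theorems then converge by bounded convergence. For Theorem~\ref{t:Lind}, note that \eqref{e:Lind} and the variance formula imply $\sigma^{-2}\sum_j\E[L_j(1\wedge(L_j/\sigma))]\to0$, and choose $K$ sufficiently large for each member of the sequence.

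Form a directed graph with a vertex of weight $1$ for each individual $i$, and vertices $(i,r)$, $1\le r\le u$, of weight $0$. Take $O=\mathcal I$. The edges, with their probabilities of being open, are
\begin{align*}
i\to(i,r)&:\quad \P(I_i=t_r\mid I_i\le t_r),\\
(i,r)\to(i,r-1)&:\quad 1\qquad(r\ge2),\\
(i,r)\to k&:\quad \P(\tau_{ik}=t_{r-1}\mid\tau_{ik}\ge t_{r-1})\qquad(k\ne i).
\end{align*}
Probabilities conditioned on null events may be chosen arbitrarily. Define $I_i=t_r$ for the largest $r$ with $i\to(i,r)$ open, and $I_i=0$ if there is none. Define $\tau_{ik}=t_{r-1}$ for the smallest $r$ with $(i,r)\to k$ open, and $\tau_{ik}=\infty$ if there is none. These variables are independent and have the required laws. Moreover, $\tau_{ik}<I_i$ if and only if an open path leads from $i$ to $k$ through the vertices $(i,\cdot)$. So $S$ is the number who escape.

The set of vertices with an open path to the individual $j$ is
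\[
\tilde A_j=A_j\cup\{(i,r):t_r>\tau_{ik}\mbox{ for some }k\in A_j\setminus\{i\}\}.
\]
Construct $(\hat I_i,\hat\tau_{ik})$ from an independent copy of $\omega$, and condition on $\tilde A_j=A$, where $A\cap O=\emptyset$. Rules (i) and (ii) then amount to resampling all the edges of $E_A$, together with the edges $i\to(i,r)$ for $i\in A_j$. By (F), the resulting configuration $\omega'$ has the original law. Edges with tail in $A$ are irrelevant once $E_A$ is closed, so $S(\omega)=S((\omega')^A)$. Hence the conditional law of $L_j=S(\omega)-S(\omega')$ is the law of $L_A$, and
\[
\sum_j\E[g(L_j)]=\sum_Am(A)\E[g(L_A)]\qquad\mbox{whenever }g(0)=0.
\]
Both theorems now follow from Proposition~\ref{p:perc}.\qed

\medskip
Since the modified epidemic has the original law given $\chi_j=1$, we also have
\begin{equation}\label{e:cov}
\cov(\chi_j,\chi_k)=\P(k\mbox{ is in the second wave of }j)\ge0.
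\end{equation}

\subsection{Proof of Theorem~\ref{t:trans}}
Say that $k$ is \emph{linked} to a vertex set $A$ if $k$ escapes and $A_k$ meets $B_2(A)$. Rules (i) and (ii) alter only contacts made with individuals in $B_2(A_j)$. By considering the last new contact in a chain that infects $k$, we see that every $k$ in the second wave of $j$ is linked to $A_j$.

Fix $A$. Let $\mathcal E$ be an event determined by the variables $I_i,\tau_{i\cdot}$ with $i\in B_1(A)$ and by the outside infections in $A$. We claim that
\begin{equation}\label{e:link}
\E\Bigl[\sum_{k\ {\rm linked\ to}\ A}1\ \Big|\ \mathcal E\Bigr]\le\frac{|B_2(A)|}h,\qquad
\E\Bigl[\sum_{k\ {\rm linked\ to}\ A}|A_k\setminus A|\ \Big|\ \mathcal E\Bigr]\le\frac{2|B_2(A)|}{h^2}.
\end{equation}
List $A_k\setminus\{0\}$ in order of the length of the shortest chain of contacts to $k$, breaking ties by independent uniform labels. For each $s$, the matrix whose $(k,x)$ entry is the probability that $x$ is $s$th in the list of $k$ has row sums at most $1$. By transitivity its column sums are all equal, so they too are at most $1$.

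Let $F_{k,s}$ be the event that the first term of the list of $k$ lying in $B_2(A)$ is the $s$th, and that no earlier term is infected from outside. Then
\[
\sum_k\P(F_{k,s})\le|B_2(A)|(1-h)^{s-1}.
\]
Each term of a list is determined by the labels and the contacts made with earlier terms. Individuals outside $B_2(A)$ cannot be contacted from $B_1(A)$, so $F_{k,s}$ is independent of $\mathcal E$. If $k$ is linked to $A$ then some $F_{k,s}$ occurs, and the first bound in \eqref{e:link} follows. For the second, condition also on $F_{k,s}$, on the labels and on all contacts within the graph. If the list has $l$ members outside $A$ besides its first $s-1$ terms, then $k$ escapes with probability at most $(1-h)^l$. As $l(1-h)^l\le1/h$, the second expectation is at most $|B_2(A)|\sum_s(1-h)^{s-1}(s-1+1/h)\le2|B_2(A)|/h^2$.

Now $L_j^2$ is at most the number of pairs $(k,k')$ with $k$ linked to $A_j$ and $k'$ linked to $A_j\cup A_k$. Apply \eqref{e:link} first given $(A_j,A_k)$ and then given $A_j$. Since $|B_2(A)|\le(1+d^2)|A|$,
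\[
\E[L_j^2]\le(1+d^2)^2\,\E\left[\chi_j\left(\frac{|A_j|^2}{h^2}+\frac{2|A_j|}{h^3}\right)\right]\le\frac{3(1+d^2)^2}{h^4}.
\]
The last step uses $\E[\chi_j|A_j|^r]\le\sup_ll^r\re^{-hl}\le h^{-r}$ for $r=1,2$. By \eqref{e:cov}, $\sigma^2\ge n\rho(1-\rho)$, and Theorem~\ref{t:BE} completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:CM}}
Give each half-edge an exponential variable with rate $\lambda$, and call the half-edge \emph{open} if this is less than the infectious period of its owner. Let $o$ be the single initial infective, and let $J$ be the independent set of individuals infected from outside, each with probability $h=n^{-3/4}$. We define $T$ and $T^*$ from the same graph and the same open half-edges. Except in Section~\ref{s:one}, the symbols $\chi_j$ and $L_j$ refer to the epidemic started by $J$. Put $M_r=\E D_n^r$ if $I$ is not constant, and $M_r=1$ if it is.

\subsubsection{End of a large outbreak}
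Call an unpaired open half-edge of an infected individual \emph{active}. While one exists, take a step by pairing it with a uniformly chosen unpaired half-edge, whose owner becomes infected if it was susceptible. The variables of an individual are revealed when it is infected. Given the history $\mathcal H$ of this process, the remaining half-edges are matched uniformly and the variables of the escapers have their original law.

Let $N_u$ be the number of half-edges left unpaired, and $s_k$ the number of escapers of degree $k$. Call the outcome \emph{$\delta$-typical} if
\[
|N_u/n-\mu z^2|+\sum_k(1+k^3)\,|s_k/n-p_kz^k|\le\delta.
\]

\begin{lemma}\label{l:typ}
Fix $\delta>0$. The epidemic started by $J$ is $\delta$-typical with probability $1-O(n^{-3})$. This remains true if one specified individual has all its half-edges closed. For the epidemic started by $o$, uniformly in $K$,
\[
\P(T\ge K,\mbox{ outcome not $\delta$-typical})\le C\re^{-cK}+O(n^{-3}).
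\]
\end{lemma}

\begin{proof}
Given $K_0$ and $\alpha'>0$, choose $\alpha>0$ small. If there are $o(n)$ initial infectives, then each of the first $\alpha n$ steps hits a susceptible of degree $k\le K_0$ with conditional probability at least $(1-\alpha')kp_k/\mu$. Such a step changes the number of active half-edges by $(k-1)p_I-1$ on average, and any step changes it by at least $-2$. As $R_0>1$, for $K_0$ large and $\alpha'$ small these changes dominate i.i.d.\ bounded variables with positive mean. So, starting from $Y_0$ active half-edges, the process ends at step $t\le\alpha n$ with probability at most $\re^{-c(t+Y_0)}$. For the epidemic started by $J$, we have $|J|\le2n^{1/4}$ and $Y_0\ge cn^{1/4}$ except with probability $O(\re^{-cn^{1/4}})$. For that started by $o$, the event $T\ge K$ requires $K-1$ steps. It therefore suffices to consider epidemics lasting more than $\alpha n$ steps.

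We use the device of Janson and Luczak \cite{JL}; see also \cite{JLW,Ball}. Give the half-edges independent uniform labels in $(0,1)$, and let a level $x$ decrease from $1$. The chosen active half-edge is set aside, and is paired with the next remaining half-edge whose label is passed. While the process runs, the following hold at level $x$.
\begin{itemize}
\item The number of remaining half-edges is a linear death process with jumps of size $2$, run for time $-\log x$. It is approximately $n\mu x^2$.
\item The remaining closed half-edges are those with labels below $x$. There are approximately $n\mu q_Ix$ of them.
\item The susceptibles are the individuals, other than initial infectives, whose labels are all below $x$. Approximately $np_kx^k$ of them have degree $k$, and together they own approximately $np_Ixf'(x)$ open half-edges.
\end{itemize}
For any fixed $\delta'>0$, each approximation is accurate to within $\delta'n$, uniformly in $x\in[z/2,1]$, except with probability $O(n^{-3})$. For the first, apply Chernoff's bound to the independent exponential holding times. For the others, discard the initial infectives and the individuals of large degree using uniform integrability, apply Hoeffding's inequality on a finite grid, and use monotonicity in $x$. Closing the half-edges of one individual affects only $o(n)$ half-edges.

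By subtraction, the number of active half-edges is approximately
\[
nx[\mu(x-q_I)-p_If'(x)].
\]
This is positive on $(z,1)$ and negative on $(0,z)$. After more than $\alpha n$ steps the level is bounded away from $1$. So, for $\delta'$ small, the process ends at a level $x^*$ as close to $z$ as we please. This controls $N_u$ and each $s_k$.

For the tail of the sum, fix $z_1\in(z,1)$. When $x^*<z_1$, an escaper has all its labels below $z_1$, which for individual $i$ has probability $z_1^{d_i}$. With probability $1-O(n^{-3})$, no individual of degree exceeding $\log^2n$ has this property. By Hoeffding's inequality for the others, with the same probability, $\sum_{k>K_1}(1+k^3)s_k/n\le\delta'+\sup_{k>K_1}(1+k^3)z_1^k$. This is small for large $K_1$.
\end{proof}

In particular $T^*/n\convp1-f(z)$, so $\nu_n/n\convp1-f(z)$. The proof also shows that
\begin{equation}\label{e:esc}
\P(\chi_i=1)\le z_1^{d_i}+O(n^{-3}).
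\end{equation}

\subsubsection{Size of second waves}\label{s:waves}
We need a simple bound for queues. Suppose that a queue starts with $l$ items and that serving the $t$th item adds $\zeta_t$ more. Suppose that, given the past, $\zeta_t$ has mean at most $\theta'<1$ and second moment at most $C$. Let $X$ be the number served until the queue empties or a fixed limit is reached. Then $(1-\theta')X\le l+\sum_{t\le X}(\zeta_t-\E[\zeta_t\mid\mbox{past}])$, and the sum has mean $0$ and second moment at most $C\E X$. Hence
\begin{equation}\label{e:queue}
\E X\le Cl,\qquad \E[X^2]\le Cl^2.
\end{equation}

Condition on a $\delta$-typical $\mathcal H$. Since $\theta<1$, we can fix $\delta$ and $\alpha$ so small that, for large $n$,
\begin{equation}\label{e:herd}
\frac{p_I\sum_kk(k-1)s_k}{N_u-2\alpha n-1}\le\theta'<1,\qquad \frac{\sum_kk^3s_k}{N_u-2\alpha n-1}\le C.
\end{equation}
For an escaper $j$ we run two searches. In each, serving a queued half-edge means revealing its partner; nothing happens if it is already paired. We abandon the searches once $\lfloor\alpha n\rfloor$ items have been served in all.

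The \emph{backward search} starts with the half-edges of $j$ and finds $A_j$. If a revealed partner belongs to an escaper not yet known to be in $A_j$, reveal whether that partner is open. If it is, add its owner to $A_j$ and queue the owner's other half-edges. The partner is open with conditional probability at most $p_I$, since all that is known about the owner's variables is that some other half-edges are closed. So \eqref{e:herd} shows that \eqref{e:queue} applies to the number $X_1$ served, with $l=d_j$.

This search reveals $B=B_1(A_j)$, and $|B|\le1+X_1$. The \emph{forward search} starts with all the half-edges of $B$. If a revealed partner belongs to an escaper outside $B$ who has not been met before, reveal that individual's variables and queue its other open half-edges. Again \eqref{e:queue} applies to the number $X_2$ served.

Rules (i) and (ii) change no contact between two individuals outside $B$, and no outside infection off $A_j$. By induction along a chain of infection, every member of the second wave of $j$ lies in $B$ or is met by the forward search. If $I$ is constant, no contact with an individual outside $A_j$ is changed. In that case we start the forward search only from the escapers in $B$, and the same conclusion holds. Put
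\[
\bar L_j=C(1+X_1+X_2),
\]
with $C$ so large that $\bar L_j\ge n$ if the searches are abandoned. Then $\bar L_j$ bounds both $L_j$ and the distance in $G$ from $j$ to any member of its second wave. Set $\bar L_j=n$ for escapers in atypical outcomes, and $\bar L_j=0$ for infected $j$.

The forward search starts with at most $Y=d_j+\sum_{t\le X_1}\eta_t$ items. Here $\eta_t$ is the degree of the owner of the partner revealed at the $t$th backward step; it is $0$ if none is revealed, or if $I$ is constant and the owner is infected. We have $\E[\eta_t^r\mid\mbox{past}]\le CM_{r+1}$ for $r=1,2$. Centring the $\eta_t$, and using \eqref{e:queue} and $M_2^2\le CM_3$, gives $\E[Y^r\mid\mathcal H]\le Cd_j^rM_{r+1}$. Hence
\[
\E[\bar L_j^r\mid\mathcal H]\le C(1+d_j)^rM_{r+1}\qquad(r=1,2).
\]
Sum over the escapers, and note that atypical outcomes contribute $O(1)$ by Lemma~\ref{l:typ}. With Theorem~\ref{t:BE}, applied given $G$, we obtain
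\begin{equation}\label{e:mom}
\E[\sigma_n^2]\le\E\sum_j\bar L_j\le CnM_2,\qquad \E\sum_j\bar L_j^2\le CnM_3.
\end{equation}

\subsubsection{Lower bound for the variance}
We show that
\begin{equation}\label{e:lower}
nM_2=O_p(\sigma_n^2).
\end{equation}
Given $G$, individual $k$ receives no contact with probability at least $(1-h)q_I^{d_k}$. So, by \eqref{e:cov},
\[
\sigma_n^2\ge\sum_k\var_G(\chi_k)\ge(1-h)q_I^K\bigl(\nu_n-|\{k:d_k>K\}|\bigr).
\]
For large $K$ this exceeds $cn$ with probability tending to $1$, which settles the case of constant $I$.

Otherwise, fix $K$ so that at least three quarters of the half-edges belong to individuals of degree at most $K$. Call $i$ \emph{good} if $\P_G(\chi_i=1)\le q_I^K/4$ and at least $d_i/4$ other individuals of degree at most $K$ are joined to $i$ by exactly one edge. The probability that $i$ is good tends to $1$ as $d_i\wedge n\to\infty$. This follows from \eqref{e:esc} and from pairing the $d_i=o(n)$ half-edges of $i$ one at a time.

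Let $i$ be good and let $k$ be such a neighbour. The event that $i$ is infected and nobody else contacts $k$ does not depend on the variables of $i$, and has $\P_G$-probability at least $q_I^K/2$ for large $n$. Thus, for $s<s'$,
\[
\E_G[T^*\mid I_i=s']-\E_G[T^*\mid I_i=s]\ge cd_i(\re^{-\lambda s}-\re^{-\lambda s'}).
\]
As the $I_i$ are independent and not constant,
\[
\sigma_n^2\ge\sum_i\var_G(\E_G[T^*\mid I_i])\ge c\sum_{i\ {\rm good}}d_i^2.
\]
Given $\epsilon>0$, Markov's inequality provides $K'$ such that, for large $n$, the good individuals carry at least half of $\sum_{d_i\ge K'}d_i^2$ with probability at least $1-\epsilon$. The remaining part of $\sum_id_i^2$ is at most $K'^2n$, and \eqref{e:lower} follows.

Now \eqref{e:mom} and \eqref{e:lower} give the first assertion of (b). With Theorem~\ref{t:BE}, they show that the law of $T^*$ given $G$ satisfies
\begin{equation}\label{e:rate}
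d_W(T^*)=O_p\bigl(nM_3/(nM_2)^{3/2}\bigr).
\end{equation}
This is $O_p(n^{-1/2})$ if $I$ is constant, and $O_p(d_{\max}/(\sum_id_i^2)^{1/2})$ otherwise.

\subsubsection{One initial infective}\label{s:one}
Suppose that the epidemic started by $o$ has a typical outcome, and then infect the escapers in $J$. A forward search and \eqref{e:queue} show that the expected number of extra cases is at most $Ch\sum_i(1+d_i)=O(n^{1/4})$. Likewise, infecting $o$ after a typical outcome of the epidemic started by $J$ adds $O(1)$ cases on average. Both procedures produce the epidemic started by $J\cup\{o\}$. So, by Lemma~\ref{l:typ},
\begin{equation}\label{e:close}
(T-T^*)1_{\{T\ge\log n\}}=O_p(n^{1/4}).
\end{equation}

Under \eqref{e:deg}, $G$ converges locally in probability to the branching process tree $\mathcal T$ in which the root has $D$ children and every other vertex has $k-1$ children with probability $kp_k/\mu$ (\cite{vdH}, Theorem 4.1). Let $\vartheta_n(K)$ be the fraction of individuals who would start an epidemic of size at least $K$. For fixed $K$ this is an average of local functions of $G$ and independent marks, so it converges in probability to the corresponding probability on $\mathcal T$. As $K\to\infty$, the latter decreases to the survival probability $\vartheta$ of the epidemic on $\mathcal T$, which is positive since $R_0>1$. By Lemma~\ref{l:typ},
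\[
\E[\vartheta_n(K)-\vartheta_n(\log n)]=\P(K\le T<\log n)\le C\re^{-cK}+o(1).
\]
Hence $\vartheta_n(\log n)\convp\vartheta$. But $\vartheta_n(\log n)$ is the probability that $T\ge\log n$ given everything except $o$. Therefore, given $G$, conditioning on $T\ge\log n$ changes the law of $T^*$ by $o_p(1)$ in total variation. Combined with \eqref{e:lower}--\eqref{e:close}, this proves (a) and the sufficiency of \eqref{e:hub}.

\subsubsection{Necessity of \eqref{e:hub}}
Suppose that $I$ is not constant and that, after relabelling, $d_1^2\ge c\sum_id_i^2$ along a subsequence. Then $d_1\ge c\sqrt n$, and $\sigma_n=O_p(d_1)$ by \eqref{e:mom}. Let $T^0$ be the final size of the epidemic started by $J$ when all half-edges of individual $1$ are closed. Given $G$, it is independent of $I_1$.

By Lemma~\ref{l:typ} and its proof, with probability tending to $1$ this epidemic is $\delta_n$-typical, for some $\delta_n\to0$, and infects individual $1$. The unpaired half-edges of individual $1$ are those with labels below $x^*$, and there are $(z+o_p(1))d_1$ of them. Now restore the variables of individual $1$. This creates $[z(1-\re^{-\lambda I_1})+o_p(1)]d_1$ active half-edges, and we resume the process.

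By \eqref{e:queue}, there are $X=O_p(d_1)=o_p(n)$ further steps. Throughout these, the change in the number of active half-edges has conditional mean $\theta-1+o_p(1)$ and bounded variance, and a susceptible is hit with probability $f'(z)/(\mu z)+o_p(1)$. The weak law for martingales gives $(1-\theta)X=z(1-\re^{-\lambda I_1})d_1+o_p(d_1)$, and then
\begin{equation}\label{e:split}
T^*=T^0+\frac{f'(z)}{\mu(1-\theta)}(1-\re^{-\lambda I_1})\,d_1+o_p(d_1).
\end{equation}

Assume that \eqref{e:condnorm} holds. We can then choose a deterministic sequence of graphs along which $\sigma_n/d_1$ is bounded and \eqref{e:condnorm}, \eqref{e:split} and the conclusions of Section~\ref{s:one} hold under $\P_G$. Along a further subsequence, $(T^*-\nu_n)/d_1$ has a limit law. This is also the limit of $(T-\nu_n)/d_1$ given $T\ge\log n$, so by \eqref{e:condnorm} it is normal or degenerate. By \eqref{e:split}, it is the law of a sum of two independent variables, one of which is bounded and not constant. This contradicts Cram\'er's theorem that independent summands of a normal variable are normal. Part (b) is proved.

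\subsubsection{Limit of the variance}
Let $j$ be uniformly chosen. Under the hypotheses of (c), $\bar L_j$ is uniformly integrable. For constant $I$ this follows from \eqref{e:mom}. Otherwise, $X_1$ is bounded in $L^2$, and we split $Y=Y'+Y''$, where $Y''$ collects the terms $\eta_t>K$. By \eqref{e:queue}, for a typical outcome and any $r>0$,
\[
\E[X_2\wedge(X_2^2/r)\mid\mathcal H,j]\le C\E[Y'^2/r+Y''\mid\mathcal H,j]\le CK^2d_j^2/r+Cd_j\E[D_n^2;D_n>K].
\]
Average over the escapers, and let $r\to\infty$ and then $K\to\infty$.

Put $\Sigma_j=\sum_k\cov_G(\chi_j,\chi_k)=\E_G[L_j\mid j]$, whose average over $j$ is $\sigma_n^2/n$. Then $\Sigma_j$ is uniformly integrable. By \eqref{e:cov}, its terms with $k\notin B_r(\{j\})$ are nonnegative and have expected sum at most $\E[\bar L_j;\bar L_j>r]$, which is uniformly small for large $r$.

Let $\chi_j^R$ be the indicator that $A_j\setminus\{0\}\subseteq B_{R-1}(\{j\})$. It is determined by the variables in $B_R(\{j\})$, and $\chi_j^R\le\chi_j$ unless that ball meets $J$, which has probability $o(1)$. On $\mathcal T$, the susceptibility set of the root is a branching process in which each edge is retained with probability $p_I$, so it is finite with probability $f(z)$. Since also $\E[\chi_j]\to f(z)$,
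\[
\lim_{R\to\infty}\limsup_{n\to\infty}\P(\chi_j\ne\chi_j^R)=0.
\]
The same holds simultaneously for all $k\in B_r(\{j\})$, because the sizes of the balls $B_{2r}(\{j\})$ are tight. So $\Sigma_j$ is approximated in probability by a function of the ball of radius $r+R$ about $j$. Local convergence and uniform integrability now give
\begin{equation}\label{e:tree}
\sigma_n^2/n\convp\E\sum_{v\in\mathcal T}\cov_{\mathcal T}(\chi_{\rm root},\chi_v)<\infty,
\end{equation}
where on $\mathcal T$ the variable $\chi_v$ indicates that the susceptibility set of $v$ is finite. The limit is positive by \eqref{e:lower}, and Appendix~\ref{s:app} shows that it equals \eqref{e:sigmaQ}.\qed

\section{Concluding comments}\label{s:conc}
Theorems~\ref{t:BE} and~\ref{t:Lind} reduce normal approximation of the final size to a moment bound for second waves and a lower bound for the variance. In Theorem~\ref{t:CM}, the only information about the course of the epidemic needed for normality was a law of large numbers with a small exceptional probability. Clustering and degree-dependent infection rates are within the scope of the general theorems, although the two bounds still have to be checked for each family of networks. Since Proposition~\ref{p:perc} allows weights, it applies equally to the number of cases in any subpopulation.

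Condition \eqref{e:Lind} is sufficient, and we do not claim that it is necessary for arbitrary networks. By choosing the contact probabilities along a directed path, one can give the final size any distribution on a finite set of positive integers. A converse in the manner of Feller would presumably have to exclude such examples. We also do not know whether Theorem~\ref{t:BE} holds for the Kolmogorov distance, or whether it has an equally simple analogue for the number infected by a given time.

\appendix
\section{Calculation of $\sigma_Q^2$}\label{s:app}
Condition on $\mathcal T$. For a vertex and one of its children, let $\zeta$ be the probability that no infinite chain of contacts reaches the vertex through that child. Then $\zeta=q_I+p_I\prod_i\zeta_i$, the product being over the children of the child, and $\E[\zeta]=z$. Squaring shows that $\E[\zeta^2]\in[0,z]$ solves \eqref{e:y}. The right-hand side of \eqref{e:y} has derivative at most $p_I\theta<1$ on $[0,z]$, so the solution is unique and $\E[\zeta^2]=y$. Similar recursions for two replicas are used in \cite{Bia}.

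Fix a path $v_0,\dots,v_m$ from the root. Let $a_s$ be the probability that $v_s$ is not reached by an infinite chain of contacts from off the path. Let $U_i$ be the event that $v_i$ is the first vertex so reached and that a chain of contacts leads from $v_i$ to $v_0$. Let $V_l$ be the event that $v_l$ is the last vertex so reached and that a chain leads from $v_l$ to $v_m$. Then $1-\chi_{v_0}=\sum_i1_{U_i}$, $1-\chi_{v_m}=\sum_l1_{V_l}$ and
\[
\P_{\mathcal T}(U_i)=p_I^i(1-a_i)\prod_{s<i}a_s,\qquad \P_{\mathcal T}(V_l)=p_I^{m-l}(1-a_l)\prod_{s>l}a_s.
\]
The events $U_i$ and $V_l$ are independent if $i<l$ and disjoint if $i>l$. An individual contacts two given neighbours with probability $p_I^2(1+\kappa)$. Hence
\begin{align}
\cov_{\mathcal T}(\chi_{v_0},\chi_{v_m})={}&\sum_ip_I^m\bigl[a_i(1-a_i)+\kappa(1-a_i)1_{\{0<i<m\}}\bigr]\prod_{s\ne i}a_s\nonumber\\
&-\sum_{l<i}p_I^{m+i-l}\,a_l(1-a_l)\,a_i(1-a_i)\prod_{l<s<i}a_s^2\prod_{s\notin[l,i]}a_s.\label{e:path}
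\end{align}

The case $m=0$ contributes $f(z)-f(y)=\Delta_0$ to \eqref{e:tree}. For $m\ge1$, the expected sum over paths of a product of functions of the $a_s$ is $\mu$ times a product of one factor for each vertex. The functions $1$, $a$ and $a^2$ give the factor $f'(x)/\mu$ at an end vertex and $f''(x)/\mu$ at an interior vertex, with $x=1$, $z$ and $y$, respectively.

A non-empty arm, running to an end of the path with weight $p_Ia_s$ for each of its vertices, therefore has total weight
\[
\sum_{r\ge1}p_I^r\left(\frac{f''(z)}\mu\right)^{r-1}\frac{f'(z)}\mu=\frac{z-q_I}{1-\theta}=H.
\]
In the first sum in \eqref{e:path}, the vertex $v_i$ carries one or two such arms. These terms contribute
\[
2H\Delta_1+H^2\Delta_2+\kappa H^2[f''(1)-f''(z)].
\]
In the second sum, each of $v_l$ and $v_i$ either is an end of the path or carries an arm, giving a factor $(\Delta_1+H\Delta_2)/\mu$. The segment between them gives $\sum_{r\ge1}p_I^{2r}(f''(y)/\mu)^{r-1}$. These terms contribute
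\[
-\frac{p_I^2(\Delta_1+H\Delta_2)^2}{\mu-p_I^2f''(y)}.
\]
All the series converge absolutely, and adding the three contributions gives \eqref{e:sigmaQ}.

\end{document}
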